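\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand\labelenumi{\upshape(\roman{enumi})}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Marcus--de Oliveira Conjecture with One Hermitian or Unitary Summand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Marcus and de Oliveira conjectured that the determinant of a sum of two normal matrices lies in the convex hull of the $n!$ values it takes when the summands commute. We prove this in every dimension when one summand is an arbitrary normal matrix and the other is Hermitian or unitary, or more generally has its spectrum on a line or a circle. For two arbitrary normal matrices, we prove the conjectured inequality for every open half-plane bounded by a line through the origin. Both proofs follow the scheme that Moitra, Postnikov and Woodruff used for Horn triples: two families of convex sets agree if they respect direct sums and their extreme points split. Here splitting comes from an explicit null vector of the second variation of the determinant.
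\end{abstract}

\section{Introduction}

Let $A$ and $B$ be $n\times n$ normal matrices with eigenvalues $a_1,\dots,a_n$ and $b_1,\dots,b_n$. Where in the complex plane can $\det(A+B)$ lie? If $A$ and $B$ commute, it is one of the products
\begin{equation}\label{eq:products}
\prod_{i=1}^n\bigl(a_i+b_{\sigma(i)}\bigr),\qquad \sigma\in S_n.
\end{equation}
In 1971, Fiedler \cite{Fi} showed that for Hermitian $A$ and $B$ the determinant lies between the smallest and the largest of these numbers. Marcus \cite{Ma} in 1973 and de Oliveira \cite{Ol} in 1982 conjectured that, for all normal $A$ and $B$, it lies in their convex hull.

A series of papers, recalled in Section \ref{sec:history}, established the conjecture when \emph{each} of the two spectra lies on a line or a circle. The next case is that of a Hermitian matrix and an arbitrary normal matrix. Kova\v{c}ec \cite{Ko} singled out this subconjecture and recorded that it was open even for $n=4$. Our main result settles it for all $n$.

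\begin{theorem}\label{thm:main}
Let $A$ and $B$ be normal, and suppose that the eigenvalues of $B$ lie on a line or a circle. Then $\det(A+B)$ lies in the convex hull of the products \eqref{eq:products}.
\end{theorem}

Nothing is assumed about the spectrum of $A$. The theorem applies if $B$ is Hermitian, skew-Hermitian or unitary, and also if $B$ has at most three distinct eigenvalues.

The full conjecture says that every open half-plane containing the products \eqref{eq:products} contains $\det(A+B)$. We do not prove it in that generality. With no assumption on either spectrum, we prove it for the half-planes whose boundary passes through the origin.

\begin{theorem}\label{thm:sector}
Let $A$ and $B$ be any normal matrices and let $c\in\C$. If $\re(cz)>0$ for each of the products $z$ in \eqref{eq:products}, then $\re\bigl(c\det(A+B)\bigr)>0$.
\end{theorem}

Our method comes from the recent proof, by Moitra, Postnikov and Woodruff \cite{MPW}, of the Knutson--Tao theorem on honeycombs and sums of Hermitian matrices. They identify a complicated family of sets with a simple model by checking four axioms for both: \emph{base case, direct sum, convexity} and \emph{splitting}. We do the same for determinants, and all of the difficulty is in the splitting axiom. For Horn triples, splitting follows from a first derivative. For determinants of normal matrices we need the second. At a critical point we find a direction in which the second variation vanishes. At a maximum, that direction must lie in the kernel of the Hessian, and this forces $A$ and $B$ to share an eigenvector.

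Section \ref{sec:history} reviews earlier work, and Section \ref{sec:notation} fixes notation. In Section \ref{sec:products} we study the permutation products and restate our goal as an equality of two convex sets. Section \ref{sec:axioms} gives the axioms. We verify them for the permutation model in Section \ref{sec:perm} and for matrices in Section \ref{sec:mat}, where the proofs of both theorems are completed.

\section{The Marcus--de Oliveira problem}\label{sec:history}

The conjecture is invariant under M\"obius transformations of the eigenvalues of $A$ and $-B$ (Lemma \ref{lem:mobius}), so lines and circles play the same role. Two circles can coincide, touch, cross or be disjoint, and the four cases were settled separately. One common circle is the case of Fiedler \cite{Fi} and of Bebiano and da Provid\^encia \cite{BP}. Two parallel lines were treated by Bebiano, Kova\v{c}ec and da Provid\^encia \cite{BKP}. Two crossing lines and two concentric circles were treated by Drury \cite{Dr06,Dr07}. These are the closest earlier results that we know of. Theorem \ref{thm:main} contains all of them and removes the hypothesis on one of the two matrices.

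For unrestricted spectra, Bebiano, Merikoski and da Provid\^encia \cite{BMP} proved the case $n\le3$. Drury and Cload \cite{DC} proved the case $\det(A+B)=0$. Drury \cite{Dr94} showed that $|\det(A+B)|$ is at most the largest modulus of a product \eqref{eq:products}. Theorem \ref{thm:sector} is the companion bound for the argument of the determinant, and it implies the theorem of Drury and Cload.

\begin{remark}
Several of our tools have earlier sources. Varying the unitary matrix at an extremal configuration goes back to Horn \cite{Ho} and Fiedler \cite{Fi}. M\"obius invariance is standard in this subject. The use of second variations at extreme points where the boundary is not flat has a precedent in \cite{Dr06}. Lemma \ref{lem:dichotomy} is a variant, for generic spectra, of the result of \cite{DC}, and its reduction to five points is Kirchberger's theorem. The main new step is Proposition \ref{prop:split}. We prove everything that we use.
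\end{remark}

\section{Notation and conventions}\label{sec:notation}

From now on we replace $B$ by $-B$ and study $\det(A-B)$. A \emph{pair} $(a,b)$ of size $n$ consists of two lists of $n$ complex numbers, each taken up to reordering. We write $a'\oplus a''$ for concatenation, and put
\[
\pi_\sigma=\prod_{i=1}^n\bigl(a_i-b_{\sigma(i)}\bigr).
\]
The inner product is $\ip{x}{y}=x^*y$. The word \emph{circle} includes straight lines; a \emph{proper circle} is one that is not a line.

\begin{definition}
A pair $(a,b)$ is \emph{generic} if its $2n$ entries are distinct and no circle through an entry of $a$ contains four of the $2n$ entries.
\end{definition}

The entries of $b$ may all lie on one circle. If they are distinct, an arbitrarily small change of $a$ makes the pair generic: move $a_1,a_2,\dots$ in turn off the entries already placed and off the finitely many circles through three of them.

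\begin{lemma}\label{lem:mobius}
Let $g$ be a M\"obius transformation with no pole on the spectra of $A$ and $B$. Replacing $A,B$ by $g(A),g(B)$ multiplies $\det(A-B)$ and all the $\pi_\sigma$ by one nonzero constant, which depends only on $g$ and the spectra.
\end{lemma}

\begin{proof}
If $g(z)=(\alpha z+\beta)/(\gamma z+\delta)$, then
\[
g(A)-g(B)=(\alpha\delta-\beta\gamma)(\gamma A+\delta)^{-1}(A-B)(\gamma B+\delta)^{-1}.
\]
Take determinants. The $\pi_\sigma$ are the case of diagonal $A$ and $B$.
\end{proof}

A pair is in \emph{standard position} if $\im a_i>0>\im b_j$ for all $i,j$. It is \emph{separated} if a M\"obius transformation as in Lemma \ref{lem:mobius} brings it into standard position.

In standard position, the imaginary part of the matrix $A-B$ is positive definite. The eigenvalues of $A-B$ therefore have arguments in $(0,\pi)$, and we let $\Theta(A,B)$ be the sum of these arguments. The function $\Theta$ is a continuous argument of $\det(A-B)$. In particular, $\det(A-B)\neq0$ whenever the pair of spectra is separated. For commuting matrices, $\Theta$ takes the values
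\[
\theta_\sigma=\sum_{i=1}^n\arg\bigl(a_i-b_{\sigma(i)}\bigr).
\]

\section{Permutation products}\label{sec:products}

\subsection{Two settings}

We treat the determinant and its argument in parallel. A \emph{setting} consists of a Euclidean space $E$, an operation $*$ on $E$, and an $E$-valued function $\Phi$ of two normal matrices. We use two settings.
\begin{itemize}
\item The \emph{multiplicative setting}: $E=\C$, the operation is multiplication, and $\Phi(A,B)=\det(A-B)$. We fix a circle $\Gamma$ and consider pairs with all $b_j\in\Gamma$.
\item The \emph{additive setting}: $E=\R$, the operation is addition, and $\Phi=\Theta$. We consider pairs in standard position.
\end{itemize}

\begin{definition}
The set $\Mat_n(a,b)\subset E$ is the convex hull of the values $\Phi(A,B)$ over all normal $A,B$ with spectra $a,b$. The set $\Perm_n(a,b)$ is the convex hull of the $\pi_\sigma$ in the multiplicative setting, and of the $\theta_\sigma$ in the additive setting.
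\end{definition}

Both of our theorems will follow from the next statement.

\begin{theorem}\label{thm:reform}
In both settings, $\Mat_n(a,b)=\Perm_n(a,b)$ for all $n\geq1$.
\end{theorem}

The multiplicative case is Theorem \ref{thm:main}. The additive case says that the largest and smallest values of $\Theta$ are found by solving two assignment problems.

\subsection{The cone spanned by the products}

The next two lemmas connect the additive setting with Theorem \ref{thm:sector}.

\begin{lemma}\label{lem:gap}
In standard position, if $\sigma$ and $\sigma'$ differ by a transposition, then $|\theta_\sigma-\theta_{\sigma'}|<\pi$.
\end{lemma}

\begin{proof}
After relabeling, $\theta_\sigma-\theta_{\sigma'}$ is an argument of $g(b_1)/g(b_2)$, where $g(z)=(a_1-z)/(a_2-z)$. It depends continuously on $(a_1,a_2,b_1,b_2)$, which ranges over a connected set, and it vanishes when $a_1=a_2$. If $a_1\ne a_2$, then $g$ maps the lower half-plane onto a disc that does not contain $0$. The ratio of two points of this disc is never a negative real number. So the difference never equals $\pm\pi$.
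\end{proof}

\begin{lemma}\label{lem:dichotomy}
If a generic pair is not separated, then $0$ is an interior point of $\conv\{\pi_\sigma\}$.
\end{lemma}

\begin{proof}
Lift each entry $z$ to the point $(\re z,\im z,|z|^2)$ of a paraboloid. Planes in $\R^3$ cut the paraboloid in lifts of circles. Since the pair is not separated, the convex hulls of the lifts of $a$ and of $b$ must meet. Thus there are $p_i,q_j\ge0$, not all zero, with
\begin{equation}\label{eq:radon}
\sum_i p_i\,h(a_i)=\sum_j q_j\,h(b_j)\qquad\text{for all } h\in\operatorname{span}_\C\{1,z,\bar z,|z|^2\}.
\end{equation}
These are four real linear equations, so a solution of minimal support involves at most five entries. Each side involves at least two, by strict convexity of the paraboloid. Two on each side would put four entries on a circle through an $a_i$, contrary to genericity. Hence one side involves two entries and the other three, and these five points are not on one circle. The rest of the argument is symmetric in $a$ and $b$, so let the five points be $a_1,a_2,b_1,b_2,b_3$.

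Put $w_j=(a_1-b_j)/(a_2-b_j)$ for $j=1,2,3$. These numbers are distinct and nonzero, and they do not lie on one line through $0$. Taking $h(z)=(a_1-z)\overline{(a_2-z)}$ in \eqref{eq:radon} gives $\sum_j\lambda_jw_j=0$ with all $\lambda_j>0$. Put $\mu_j=\lambda_j|w_j|^2$, so that $\sum_j\mu_j/w_j=0$ as well.

Write $a_3=ta_1+(1-t)a_2$ with $t\in\C$. Up to a common nonzero factor, the six products $\pi_\sigma$ with $\sigma$ fixing $4,\dots,n$ are the numbers $w_i(tw_j+1-t)$ for $i\ne j$. If the lemma fails, they lie in a closed half-plane bounded by a line through $0$. So there is $(\xi,\eta)\in\C^2\setminus\{0\}$ such that the numbers
\[
x_i=\re(\xi w_i),\qquad y_k=\re(\eta\,w_1w_2w_3/w_k)
\]
satisfy $x_i\ge y_k$ whenever $i\ne k$. They are not all zero, and $\sum\lambda_ix_i=\sum\mu_ky_k=0$.

Let $P=-\min x_i$ and $Q=\max y_k$. Then $P,Q\ge0$ and $P+Q>0$. Since $-P<Q$, the minimum and the maximum occur at the same index, say $1$. Hence $x_2,x_3\ge Q$ and $y_2,y_3\le -P$, which gives
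\[
\lambda_1P\ge(\lambda_2+\lambda_3)Q,\qquad \mu_1Q\ge(\mu_2+\mu_3)P.
\]
It follows that $P,Q>0$ and $\lambda_1\mu_1\ge(\lambda_2+\lambda_3)(\mu_2+\mu_3)$. But $w_2\ne w_3$, so the Cauchy--Schwarz inequality gives
\[
\lambda_1\mu_1=|\lambda_2w_2+\lambda_3w_3|^2<(\lambda_2+\lambda_3)(\mu_2+\mu_3),
\]
a contradiction.
\end{proof}

\subsection{An example: two by two matrices}

Let $n=2$, and let $U$ be the unitary matrix relating the eigenbases of $A$ and $B$. Then
\[
\det(A-B)=|U_{11}|^2\,\pi_{\mathrm{id}}+|U_{12}|^2\,\pi_{(12)}.
\]
For a generic pair, the determinants fill a segment. Every point of the segment maximizes a nonzero linear functional, but only the endpoints come from matrices with a common eigenvector. In \cite{MPW}, all boundary points split. The example shows that this fails here, so we will touch our sets with discs instead of half-planes.

\section{Axioms for determinant sequences}\label{sec:axioms}

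A point of a compact set $Y\subset E$ is a \emph{farthest point} if it maximizes over $Y$ the distance to some point of $E$. Farthest points of a convex set are extreme points.

\begin{lemma}\label{lem:far}
If a closed convex set $L$ contains all farthest points of a compact set $Y$, then $Y\subset L$.
\end{lemma}

\begin{proof}
Suppose that $x\in Y\setminus L$. Choose $\xi\in E$ with $\xi\cdot x\ge\xi\cdot z+1$ for all $z\in L$, where the dot is the real inner product. For large $t$ and all $z\in Y\cap L$, we have $|x+t\xi|^2-|z+t\xi|^2\ge2t-|z|^2>0$. So no point of $Y$ farthest from $-t\xi$ lies in $L$.
\end{proof}

Fix one of the two settings. Call a pair of that setting \emph{admissible} if it is generic and, in the multiplicative setting, no $a_i$ lies on $\Gamma$. Deleting equally many entries from $a$ and from $b$ preserves admissibility. The following definition and proposition are adapted from \cite[Section 5]{MPW}.

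\begin{definition}
A \emph{determinant sequence} assigns a nonempty compact set $f_n(a,b)\subset E$ to each admissible pair of each size $n$, subject to four axioms.
\begin{enumerate}
\item (Base case) $f_1(a,b)=\{\Phi(a,b)\}$.
\item (Direct sum) If $z'\in f_k(a',b')$ and $z''\in f_l(a'',b'')$, then $z'*z''\in f_{k+l}(a'\oplus a'',b'\oplus b'')$, provided that the last pair is admissible.
\item (Convexity) Each $f_n(a,b)$ is convex.
\item (Splitting) For $n\ge2$, each farthest point of $f_n(a,b)$ has the form $z'*z''$ as in (ii), for some decomposition $a=a'\oplus a''$, $b=b'\oplus b''$ with $k,l\ge1$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:unique}
Each setting has at most one determinant sequence.
\end{proposition}

\begin{proof}
Let $f$ and $g$ be two. They agree in size $1$; suppose that they agree in all sizes below $n$. A farthest point of $f_n(a,b)$ splits into two points of smaller sets of $f$, which are also sets of $g$. By the direct sum axiom it lies in $g_n(a,b)$. Convexity and Lemma \ref{lem:far} give $f_n(a,b)\subset g_n(a,b)$, and the reverse inclusion is symmetric.
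\end{proof}

\section{$\Perm_n$ satisfies the axioms}\label{sec:perm}

The base case and convexity hold by definition. The operation $*$ is affine in each variable, so
\begin{equation}\label{eq:biaffine}
\conv(Y')*\conv(Y'')\subset\conv(Y'*Y'')\qquad\text{for } Y',Y''\subset E.
\end{equation}
Two permutations placed side by side form a permutation, so \eqref{eq:biaffine} gives the direct sum axiom. Finally, a farthest point is extreme, so it is some $\pi_\sigma$ or $\theta_\sigma$. It splits into its first factor or summand and the remaining ones.

\section{$\Mat_n$ satisfies the axioms}\label{sec:mat}

\subsection{Base case, direct sum, and convexity}

The sets $\Mat_n(a,b)$ are compact because the unitary group is. The base case and convexity again hold by definition. Block diagonal matrices satisfy
\[
\Phi(A'\oplus A'',B'\oplus B'')=\Phi(A',B')*\Phi(A'',B''),
\]
and with \eqref{eq:biaffine} this gives the direct sum axiom.

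\subsection{Farthest point splitting}

The splitting axiom rests on the following local statement.

\begin{proposition}\label{prop:split}
Let $A,B$ be normal, with a generic pair of spectra of size $n\geq2$, and suppose that $z_0=\det(A-B)\ne0$. Let $c\ne0$ and $\varepsilon\ge0$. Suppose that
\begin{equation}\label{eq:max}
\re\bigl(c(z-z_0)\bigr)+\varepsilon|z-z_0|^2\le0
\end{equation}
for $z=\det(U_1AU_1^*-U_2BU_2^*)$ and all unitary $U_1,U_2$ near the identity. Suppose also that one of the following holds:
\begin{itemize}
\item[\upshape(I)] $\re(cz_0)=0$;
\item[\upshape(II)] $\re(cz_0)\ne0$, $\varepsilon>0$, and some circle $\Gamma$ contains all eigenvalues of $B$ and none of $A$.
\end{itemize}
Then $A$ and $B$ commute.
\end{proposition}

\begin{proof}[Proof of the splitting axiom, assuming Proposition \ref{prop:split}]
A farthest point of $\Mat_n(a,b)$ is extreme, so it equals $\Phi(A,B)$ for some $A,B$. It suffices to show that it is one of the $\pi_\sigma$ or $\theta_\sigma$, since these split. That is the case if $A$ and $B$ commute. Put $z_0=\det(A-B)$.

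In the additive setting, $(A,B)$ maximizes or minimizes $\Theta$, and $z_0\neq0$. Nearby determinants therefore lie on one side of the line through $0$ and $z_0$. So \eqref{eq:max} holds with $\varepsilon=0$ and one of $c=\pm i\bar z_0$, and we are in case (I).

In the multiplicative setting, let $z_0$ be farthest from $w$. If $z_0=w$, then $\Mat_n(a,b)$ is the single point $\pi_{\mathrm{id}}$. So assume that $z_0\ne w$. If $z_0=0$, the pair is not separated. Then Lemma \ref{lem:dichotomy} makes $z_0$ an interior point of $\Mat_n(a,b)$, which is impossible. Hence $z_0\neq0$. The inequality $|z-w|^2\le|z_0-w|^2$ is \eqref{eq:max} with $c=\overline{z_0-w}$ and $\varepsilon=\frac12$, so we are in case (I) or case (II).
\end{proof}

\subsection{Proof outline of Proposition \ref{prop:split}}

Fix a unit eigenvector $e$ of $A$. We will show that it is an eigenvector of $B$. Since $e$ is arbitrary, this proves the proposition.

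We first send the eigenvalue of $e$ to infinity. The determinant then becomes a determinant on the hyperplane $V=e^\perp$. There are two kinds of variation: we can rotate within $V$, or tilt $e$ towards a vector $u\in V$. The first variation produces a vector $v\in V$, which vanishes only if $e$ is a common eigenvector. From $v$ we build a tilt $u_0$ whose second variation is zero. This step uses the normality of both matrices, and it is the reason for hypotheses (I) and (II).

At a maximum, the mixed derivative of $u_0$ with every rotation of $V$ must then vanish. That confines the eigenvalues occurring in $v$ to a line, and genericity leaves only $v=0$.

\subsection{The first and second variations}

Let $Ae=a_1e$ and $V=e^\perp$. For a constant $d$ to be chosen below, put
\[
g(z)=\frac1{a_1-z}+d,\qquad M=g(A|_V),\qquad N=g(B).
\]
Thus $M$ is a normal operator on $V$ and $N$ is a normal operator on $\C^n$. The map $g$ sends circles through $a_1$ to lines, so genericity gives the following.
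\begin{itemize}
\item[(G)] The $2n-1$ eigenvalues of $M$ and $N$ are distinct, and no three of them are collinear.
\end{itemize}
With respect to $\C^n=\C e\oplus V$, write
\[
N=\begin{pmatrix}\nu&\gamma^*\\ \beta&N_0\end{pmatrix},\qquad C=M-N_0 .
\]
The matrix $(A-B)(a_1-B)^{-1}=I-(a_1-A)(N-d)$ is block triangular, with diagonal blocks $1$ and $(a_1-A|_V)\,C$. Hence
\begin{equation}\label{eq:infinity}
\det(A-B)=\det(a_1-B)\,\det(a_1-A|_V)\,\det C.
\end{equation}
The first two factors depend only on the spectra. Since $z_0\neq 0$, we may put $X=C^{-1}$. Changing $d$ shifts $\nu$ and leaves $\beta,\gamma,C$ unchanged. We choose $d$ so that
\begin{equation}\label{eq:normalize}
\nu+\ip{\gamma}{X\beta}=0.
\end{equation}
Finally, put
\[
\tau=cz_0,\qquad \rho=\tau+\bar\tau,\qquad s=\frac1\tau+\frac1{\bar\tau}.
\]
In case (I) we have $\rho=s=0$. In case (II) both are nonzero.

Let $T$ be a skew-Hermitian operator on $V$, let $u\in V$, and put $S=ue^*-eu^*$. Conjugate $A$ by $1\oplus\exp(T)$ and $B$ by $\exp(-S)$, and let $z(T,u)$ be the determinant of the difference. By \eqref{eq:max}, the smooth function
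\[
F(T,u)=\re\bigl(c\,z(T,u)\bigr)
\]
has a local maximum at $(0,0)$.

The rotation replaces $M$ by $\exp(T)M\exp(-T)$. On $V$ we have $\exp(S)=I-eu^*-\frac12uu^*+O(\|u\|^3)$. So the tilt replaces $C$ by
\[
C+\beta u^*+u\gamma^*-\nu\,uu^*+\tfrac12\bigl(uu^*N_0+N_0uu^*\bigr)+O(\|u\|^3).
\]
We expand the determinant of this matrix. The terms $-\nu\ip{u}{Xu}$ and $-\ip{\gamma}{X\beta}\ip{u}{Xu}$ cancel by \eqref{eq:normalize}, and \eqref{eq:infinity} gives
\begin{equation}\label{eq:expand}
\begin{split}
\frac{z(0,u)}{z_0}={}&1+\ip{u}{X\beta}+\ip{\gamma}{Xu}\\
&+\ip{u}{X\beta}\ip{\gamma}{Xu}+\tfrac12\ip{u}{(N_0X+XN_0)u}+O(\|u\|^3).
\end{split}
\end{equation}

\begin{lemma}[First variation]\label{lem:first}
The operator $K=\tau[M,X]=\tau[N_0,X]$ is Hermitian, and
\[
v:=\tau X\beta=-\bar\tau X^*\gamma .
\]
Moreover, as vectors of $\C^n$,
\begin{equation}\label{eq:Mv}
Mv=N(v+\tau e),\qquad M^*v=N^*(v-\bar\tau e).
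\end{equation}
\end{lemma}

\begin{proof}
The two expressions for $K$ agree because $[C,X]=0$. The derivative of $F$ along $T$ is $\re\bigl(\tau\tr(X[T,M])\bigr)=\re\tr(TK)$. It vanishes for all skew-Hermitian $T$, so $K=K^*$. By \eqref{eq:expand}, the derivative of $F$ along $u$ is
\begin{equation}\label{eq:gradient}
\re\ip{u}{\tau X\beta+\bar\tau X^*\gamma},
\end{equation}
which gives the equality defining $v$.

The $e$-component of $N(e+X\beta)$ is zero by \eqref{eq:normalize}. Its $V$-component is $\beta+N_0X\beta=MX\beta$. In the same way, $N^*(e+X^*\gamma)=M^*X^*\gamma$. Multiplying these identities by $\tau$ and by $-\bar\tau$ gives \eqref{eq:Mv}.
\end{proof}

\begin{lemma}[Second variation]\label{lem:second}
We have $F(0,u)=F(0,0)+\frac12\ip{u}{Ru}+O(\|u\|^3)$, where $R$ is the Hermitian operator
\[
R=\tau N_0X+\bar\tau N_0^*X^*-s\,vv^* .
\]
\end{lemma}

\begin{proof}
Multiply \eqref{eq:expand} by $\tau$ and take real parts. The linear terms vanish. We have $\ip{u}{X\beta}\ip{\gamma}{Xu}=-|\ip{v}{u}|^2/\tau^2$, which contributes $-\frac s2|\ip vu|^2$. For the other quadratic term, put $Z=\frac\tau2(N_0X+XN_0)$. Then
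\[
Z=\tau N_0X-\tfrac12K=\tau XN_0+\tfrac12K.
\]
Adding the first expression to the adjoint of the second gives $Z+Z^*=\tau N_0X+\bar\tau N_0^*X^*$.
\end{proof}

\subsection{A null vector of the second variation}

In case (II), the circle $g(\Gamma)$ is proper, because $a_1\notin\Gamma$. Write its equation as $|z|^2-\bar mz-m\bar z+\kappa=0$, with center $m$ and with $\kappa$ real. It contains all eigenvalues of $N$ and none of $M$. In case (I), put $m=\kappa=0$. In both cases,
\begin{equation}\label{eq:circle}
\rho\,\bigl(NN^*-\bar mN-mN^*\bigr)=-\rho\kappa\,I .
\end{equation}
Define
\[
p=\frac{\rho m}{\bar\tau},\qquad x=(M-p)v,\qquad y=(M-p)^*v .
\]

\begin{lemma}\label{lem:null}
We have $Cy=C^*x$. This vector, which we call $u_0$, satisfies
\[
s\ip{v}{u_0}=-\rho\kappa\qquad\text{and}\qquad Ru_0=0 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Mv} and the normality of $N$,
\begin{align*}
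NM^*v&=NN^*(v-\bar\tau e), & (M-N)v&=\tau Ne,\\
N^*Mv&=NN^*(v+\tau e), & (M^*-N^*)v&=-\bar\tau N^*e .
\end{align*}
We also have $MM^*v=M^*Mv$, $\bar\tau p=\rho m$ and $\tau\bar p=\rho\bar m$. Substituting these and using \eqref{eq:circle}, we obtain two identities in $\C^n$:
\begin{align}
(M-N)y-(M^*-N^*)x&=\rho\,\bigl(NN^*-\bar mN-mN^*\bigr)e=-\rho\kappa\,e,\label{eq:id1}\\
\tau Ny+\bar\tau N^*x&=\rho\,\bigl(NN^*-\bar mN-mN^*\bigr)v=-\rho\kappa\,v.\label{eq:id2}
\end{align}
The $V$-component of \eqref{eq:id1} says that $Cy=C^*x$. Its $e$-component says that $-\ip{\gamma}{y}+\ip{\beta}{x}=-\rho\kappa$. Since $y=Xu_0$ and $x=X^*u_0$, the left side equals
\[
-\ip{X^*\gamma}{u_0}+\ip{X\beta}{u_0}=s\ip{v}{u_0}.
\]
Finally, the $V$-component of \eqref{eq:id2} reads
\[
(\tau N_0X+\bar\tau N_0^*X^*)u_0=-\rho\kappa\,v=s\,vv^*u_0 ,
\]
which is the equation $Ru_0=0$.
\end{proof}

So far we have used only that $(0,0)$ is a critical point of $F$. The next lemma uses maximality.

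\begin{lemma}\label{lem:mixed}
We have $\kappa=0$, and $y=\omega x$ for some $\omega\in\C$ with $|\omega|=1$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:second} and \ref{lem:null}, for each $\zeta\in\C$ and small real $t$,
\begin{equation}\label{eq:flat}
F(0,t\zeta u_0)=F(0,0)+O(|t|^3).
\end{equation}
By \eqref{eq:expand},
\[
z(0,t\zeta u_0)-z_0=\frac{2it\,z_0}{\tau}\,\im\ip{\zeta u_0}{v}+O(t^2).
\]
In case (II) we have $\varepsilon>0$, so \eqref{eq:max} forces $\im\ip{\zeta u_0}{v}=0$ for every $\zeta$. Hence $\ip{u_0}{v}=0$, and $\kappa=0$ by Lemma \ref{lem:null}. In case (I) we have $s=\kappa=0$ from the start. So in both cases
\begin{equation}\label{eq:orth}
s\ip{u_0}{v}=0 .
\end{equation}

The Hessian of $F$ at $(0,0)$ is negative semidefinite. By \eqref{eq:flat} it vanishes on $(0,\zeta u_0)$, so this vector lies in its kernel. We now pair it with $(T,0)$. Formula \eqref{eq:gradient} gives the derivative along $u$ at every point $(T,0)$, if $\tau=c\,z(T,0)$ and $X$ are evaluated at that point; $\beta$ and $\gamma$ do not depend on $T$. Since $\zeta$ is arbitrary, the derivative of $\tau X\beta+\bar\tau X^*\gamma$ along $T$ is orthogonal to $u_0$.

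Along $T$, the derivative of $\tau$ is $\tr(TK)$, which is purely imaginary. The derivatives of $X$ and $X^*$ are $-X[T,M]X$ and $-X^*[T,M^*]X^*$. Since $X\beta-X^*\gamma=sv$, the derivative of $\tau X\beta+\bar\tau X^*\gamma$ is
\[
s\tr(TK)\,v-X[T,M]v+X^*[T,M^*]v .
\]
Pairing with $u_0$ and using \eqref{eq:orth}, we get
\[
\ip{x}{[T,M]v}=\ip{y}{[T,M^*]v}.
\]
The left side is $\ip{x}{Tx}-\ip{(M-p)^*(M-p)v}{Tv}$. The right side is $\ip{y}{Ty}-\ip{(M-p)(M-p)^*v}{Tv}$. As $M$ is normal, $\ip x{Tx}=\ip y{Ty}$ for all skew-Hermitian $T$. Therefore $xx^*=yy^*$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
If $v=0$, then $\beta=0$, so $e$ is an eigenvector of $N$ and hence of $B$. Suppose that $v\ne0$. Consider the line
\[
\ell=\{z\in\C:\ \overline{z-p}=\omega(z-p)\}.
\]
The equation $y=\omega x$ says that $v$ is a combination of eigenvectors of $M$ whose eigenvalues lie on $\ell$. In particular, $\ell$ contains an eigenvalue of $M$.

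\smallskip
\emph{Case} (I). Here $p=0$ and $\bar\tau=-\tau$. Put $\psi=v+\tau e$. By \eqref{eq:Mv}, $N\psi=x$ and $N^*\psi=y$. Thus $N^*\psi=\omega N\psi$, so $\psi$ is a combination of eigenvectors of $N$ whose eigenvalues lie on $\ell$. By (G) there is only one such eigenvalue $\lambda$. Then $\lambda\psi=N\psi=Mv$ lies in $V$, while $\psi$ does not. So $\lambda=0$ and $Mv=0$. Now $0$ is an eigenvalue of both $M$ and $N$, contrary to (G).

\smallskip
\emph{Case} (II). Since $\kappa=0$, the circle $g(\Gamma)$ is $|z-m|=|m|$. Put $\chi=\tau/\bar\tau$. The point $p=m+m\chi$ lies on this circle, so it is not an eigenvalue of $M$. Hence $x\ne0$.

The equation of the circle gives $(N-m)N^*=\bar mN$, and therefore $(N-m)(N-p)^*=-\bar m\bar\chi\,(N-p)$. By \eqref{eq:Mv},
\[
x=(N-p)v+\tau Ne,\qquad y=(N-p)^*v-\bar\tau N^*e .
\]
It follows that $(N-m)y=-\bar m\bar\chi\,x$. As $y=\omega x$, the vector $x$ is an eigenvector of $N$. Let $\lambda$ be its eigenvalue. Then $N^*x=\bar\lambda x$ and $x\perp e$, so the formula for $x$ yields
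\begin{equation}\label{eq:last}
0<\|x\|^2=(\lambda-p)\ip{x}{v}.
\end{equation}
Write $\ell=p+\R\xi$. Expanding $v$ in eigenvectors of $M$ shows that $\ip xv=\ip{(M-p)v}{v}$ is a real multiple of $\bar\xi$. So \eqref{eq:last} shows that $\lambda\in\ell$. By (G), the line $\ell$ then contains only one eigenvalue $\mu$ of $M$. Thus $x=(\mu-p)v$ and $\|x\|^2=(\mu-p)\ip xv$. Comparing with \eqref{eq:last} gives $\lambda=\mu$, contrary to (G).
\end{proof}

\subsection{Repeated and nongeneric eigenvalues}

It remains to remove the assumption of genericity and to deduce the two main theorems.

\begin{proof}[Proof of Theorems \ref{thm:reform} and \ref{thm:main}]
We have shown that $\Mat$ and $\Perm$ are determinant sequences. By Proposition \ref{prop:unique}, they agree on admissible pairs.

For any pair of the setting, diagonal matrices give $\Perm_n(a,b)\subset\Mat_n(a,b)$. For the converse, take $A$ and $B$ and fix orthonormal eigenbases of both. By Section \ref{sec:notation}, their spectra are a limit of admissible pairs. (In the multiplicative setting, first move the $b_j$ apart along $\Gamma$, and then move the $a_i$, also avoiding $\Gamma$.) Along this sequence, the value of $\Phi$ is a convex combination of the $n!$ permutation values. All of these values are continuous in the spectra. Passing to a subsequence along which the coefficients converge, we get $\Phi(A,B)\in\Perm_n(a,b)$.
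\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sector}]
We first show that, for a generic pair, $\det(A-B)$ is a nonnegative linear combination of the $\pi_\sigma$. If the pair is not separated, every complex number is such a combination, by Lemma \ref{lem:dichotomy}. If it is separated, Lemma \ref{lem:mobius} lets us assume standard position. Theorem \ref{thm:reform} then gives
\[
\min_\sigma\theta_\sigma\le\Theta(A,B)\le\max_\sigma\theta_\sigma .
\]
Join a minimizing permutation to a maximizing one by transpositions. By Lemma \ref{lem:gap}, $\Theta(A,B)$ lies between two values $\theta_\sigma,\theta_{\sigma'}$ that differ by less than $\pi$. So $\det(A-B)$ is a nonnegative combination of $\pi_\sigma$ and $\pi_{\sigma'}$.

Now take any pair with $\re(c\pi_\sigma)>0$ for all $\sigma$. With the eigenbases fixed, $\det(A-B)$ is a nonconstant polynomial in $(a,b)\in\C^{2n}$. The hypothesis persists on a neighborhood of the given pair, and generic pairs are dense in it. Hence $\re\bigl(c\det(A-B)\bigr)\ge0$ throughout that neighborhood. A nonconstant polynomial is an open map to $\C$, so the inequality is strict.
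\end{proof}

\begin{remark}
For generic spectra we have shown that $\det(A-B)=\sum_\sigma t_\sigma\pi_\sigma$ with all $t_\sigma\ge0$. What is missing from the full conjecture is the normalization $\sum_\sigma t_\sigma=1$ when neither spectrum lies on a circle. Our null vector requires \eqref{eq:circle}, which holds when $\rho=0$ or when $N$ satisfies the equation of a circle. We have no substitute for it in the remaining case.
\end{remark}

\end{document}
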